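\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathtools}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\B{\mathcal{B}}
\newcommand\A{\mathcal{A}}
\DeclareMathOperator\id{id}

\title{Resolutions from ambiguities: a short proof of the Chouhy--Solotar theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the existence theorem and of the
exactness criterion of Chouhy and Solotar for bimodule resolutions attached
to a reduction system. All the combinatorics of ambiguities that we need is
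deduced from the monotonicity of one function on the positions of a path.
Neither Bardzell's resolution nor Sk\"oldberg's homotopy is assumed, and
Bardzell's theorem is recovered as a special case.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:Intro}

Explicit computations of Hochschild (co)homology depend on having a small
projective bimodule resolution of the algebra. For a monomial algebra such a
resolution was found by Bardzell \cite{Ba}. Its generators are the
ambiguities, or chains, that index the one-sided resolutions of Anick
\cite{An} and of Anick and Green \cite{AG}. Chouhy and Solotar \cite{CS}
extended it to every algebra $A=kQ/I$ equipped with a terminating and
confluent reduction system. They proved that Bardzell's differentials can be
corrected by lower terms so as to form a complex over $A$, and that every
complex of this shape is exact.

Their proof rests on three earlier results: left and right ambiguities
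coincide, Bardzell's formulas define a complex in the monomial case, and this
complex has the contracting homotopy of Sk\"oldberg \cite{Sk}. A detailed
recent account of the monomial case, which quotes the first and the third of
these, is in \cite{ALOS}. The monomial identities are then carried over to $A$
up to lower terms, and differentials and homotopies are built by a joint
induction. Barmeier and Wang \cite{BW} turned this induction into recursive
formulas, again based on Sk\"oldberg's homotopy. Algebraic Morse theory
\cite{SkM,JW,CLZ} addresses a related statement: starting from a Gr\"obner
basis and the bar resolution, it produces one particular differential on the
same bimodules, written as a sum over zigzag paths.

In this article we prove both theorems of \cite{CS}, for arbitrary reduction
systems and with the same integrality statement, without any of these inputs.
Given a path, let $\varphi(i)$ be the position at which the shortest reducible
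subpath starting at position $i$ ends. The ambiguities starting at $i$ are
read off from the iterates of $\varphi$ at $i$ and at $i+1$. The equality of
left and right ambiguities then becomes a visibly symmetric condition, and the
vanishing of the square of Bardzell's differential comes down to the single
inequality \eqref{eq:key}. For exactness, we refine the reduction order by the
position of the ambiguity in the path. Each weight for the refined order is
carried by exactly two basis elements, and the differential sends one to the
other up to sign and lower terms. This treats monomial and non-monomial
algebras at once, so there is no monomial homotopy to verify or to transport.

Several ingredients are known. The pairing of basis elements is the one behind
Anick's resolution and the Morse matchings cited above. Correcting a
differential by means of exactness in the previous degree goes back to
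\cite{An}, see also \cite{DK}, and the finite geometric series that we use for
it is the usual device of homological perturbation, as in \cite{BW}. The
function $\varphi$ is the analogue of the one used by Gustafson \cite{Gu} for
serial rings, and Iyudu and Vlassopoulos \cite{IV} also study a monomial
through the endpoints of the pieces of a chain. The symmetric condition in
Lemma \ref{lemma:symmetry} is a monomial form of the formulas of Govorov and
Bongartz for $\operatorname{Tor}$ in terms of powers of the ideal, which
Butler and King \cite{BK} related to Bardzell's resolution. Our contribution
is the short route from these ideas to the full theorems.

Section \ref{s:Preliminaries} recalls reduction systems and their order, and
Section \ref{s:Ambiguities} describes ambiguities by means of $\varphi$. The
two theorems are stated in Section \ref{s:Resolution} and proved in Section
\ref{s:Proofs}. Section \ref{s:Example} works out an example, and Section
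\ref{s:Final} records two consequences of the proof.

\section{Preliminaries}
\label{s:Preliminaries}

Our setting is that of \cite{CS}. Throughout, $k$ is a field, $Q$ is a quiver
with finitely many vertices, $A=kQ/I$, and tensor products are taken over
$E=kQ_0$. The length of a path $p$ is $|p|$. If $q=apc$ for paths $a,p,c$,
then $p$ is a \emph{divisor} of $q$; it is a left divisor if $|a|=0$ and a
right divisor if $|c|=0$.

A \emph{reduction system} consists of a set $S$ of paths of length at least
$2$, none of which divides another, and, for each $s\in S$, a linear
combination $f_s$ of paths parallel to $s$. A path is \emph{reducible} if it
has a divisor in $S$, and $\B$ is the set of irreducible paths. The
\emph{basic reduction} $r_{a,s,c}$ is the linear endomorphism of $kQ$ that
sends the path $asc$ to $af_sc$ and fixes all other paths. A \emph{reduction}
is a finite composite of basic ones. We fix a reduction system satisfying
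condition $(\lozenge)$ for $I$, which means the following:
\begin{itemize}
\item the elements $s-f_s$ generate $I$, and every $f_s$ lies in $k\B$;
\item for every path $p$ and every sequence $r_0,r_1,\dots$ of basic
reductions, the sequence $r_i\cdots r_0(p)$ is eventually constant;
\item for every path $p$, exactly one element $\beta(p)$ of $k\B$ is the image
of $p$ under a reduction.
\end{itemize}

By Bergman's Diamond Lemma \cite{Be}, $\B$ gives a basis of $A$. We recall the
reason. Extend $\beta$ linearly. If a reduction $r$ takes all the paths in
$af_sc$ into $k\B$, then $r\,r_{a,s,c}(asc)=\beta(af_sc)$, so
$\beta(asc)=\beta(af_sc)$ and $\beta(I)=0$. Since $\beta$ fixes $k\B$ and
$p-\beta(p)\in I$ for all $p$, we get $kQ=I\oplus k\B$. We use the same letter
for a path and for its class in $A$.

A \emph{term} is an element $\lambda p$ of $kQ$, with $\lambda\in k^\times$
and $p$ a path. Let $\preceq$ be the least reflexive and transitive relation
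on terms such that $\lambda p\preceq\mu q$ whenever $\lambda$ is the
coefficient of $p$ in $r(\mu q)$ for some reduction $r$. We write
$\lambda p\prec\mu q$ if moreover $\lambda p\ne\mu q$. Reductions are linear,
they preserve endpoints, and they can be performed inside a longer path. Hence
\begin{equation}
\label{eq:compatible}
\lambda p\prec\mu q\quad\Longrightarrow\quad
\kappa\lambda\,apc\prec\kappa\mu\,aqc
\end{equation}
for all $\kappa\in k^\times$ and all paths $a,c$ with $aqc\neq0$ in $kQ$. For
paths, we write $p<q$ if $\lambda p\prec q$ for some $\lambda\in k^\times$.

\begin{lemma}
\label{lemma:dcc}
There is no infinite sequence of paths $p_0>p_1>\cdots$. In particular,
$\prec$ and $<$ are strict partial orders.
\end{lemma}

\begin{proof}
Write $q\to p$ if $q=asc$ and $p$ occurs in $af_sc$. This forces $p\ne q$,
because $f_s\in k\B$. A reduction either fixes $q$ or sends it to a
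combination of paths reached from $q$ in one or more such steps. So it is
enough to rule out an infinite chain $p_0\to p_1\to\cdots$.

Suppose there is one, and let $r_i$ be the basic reduction giving the step
$p_i\to p_{i+1}$. We can arrange that $p_{i+1}$ is the only member of the
chain occurring in $r_i(p_i)$. Indeed, if $\to$ has a cycle, take the chain
that runs periodically around a shortest cycle. If it has none, then only
later members occur in $r_i(p_i)$, and we pass to a subchain by always jumping
to the last of them. Now $r_i$ fixes every path other than $p_i$, so by
induction $p_{i+1}$ is the only member of the chain occurring in
$r_i\cdots r_0(p_0)$. As $p_{i+1}\neq p_i$, this sequence is not eventually
constant, contrary to $(\lozenge)$.
\end{proof}

\section{Ambiguities}
\label{s:Ambiguities}

\begin{definition}
Let $n\ge0$. A \emph{left $n$-ambiguity} is a path $u_0u_1\cdots u_n$, with
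$u_0$ an arrow and $u_1,\dots,u_n\in\B$, such that for $0\le t<n$ the path
$u_tu_{t+1}$ is reducible while $u_tu'$ is irreducible for each proper left
divisor $u'$ of $u_{t+1}$. A \emph{right $n$-ambiguity} $v_n\cdots v_1v_0$ is
defined by the mirror image of this condition. The $(-1)$-ambiguities are the
vertices.
\end{definition}

On either side, the $0$-ambiguities are the arrows and the $1$-ambiguities are
the elements of $S$.

Fix a path $w=\alpha_1\cdots\alpha_\ell$, with the $\alpha_t$ arrows. For
$0\le i\le j\le\ell$, let $[i,j]$ be the divisor $\alpha_{i+1}\cdots\alpha_j$
at that position, which is a vertex if $i=j$. For
$i\in\{0,1,2,\dots\}\cup\{\infty\}$, let $\varphi(i)$ be the least $j\le\ell$
such that $[i,j]$ is reducible, or $\infty$ if there is none. Then $\varphi$
is nondecreasing, $\varphi(i)\ge i+2$, and
\[
[i,j]\text{ is reducible}\iff\varphi(i)\le j.
\]
For $0\le i\le \ell$ and $m\geq0$ we put
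\[
x_{2m-1}(i)=\varphi^m(i),\qquad x_{2m}(i)=\varphi^m(i+1),
\]
and we omit $i$ when it is clear. Thus $x_{n+2}=\varphi(x_n)$. Applying
$\varphi$ repeatedly to $i<i+1\le\varphi(i)$ shows that
$x_{-1}\le x_0\le x_1\le\cdots$.

\begin{lemma}
\label{lemma:positions}
For $n\ge0$, the divisor $[i,j]$ is a left $n$-ambiguity if and only if
\[
x_{n-1}(i)<x_n(i)=j<x_{n+1}(i).
\]
In that case $u_t=[x_{t-1}(i),x_t(i)]$ for all $t$. In particular the
factorization is unique, and at most one left $n$-ambiguity starts at a given
position.
\end{lemma}

\begin{proof}
The piece $u_0$ must be $[x_{-1},x_0]$. If $u_t=[x_{t-1},x_t]$ is irreducible,
the condition on $u_tu_{t+1}$ says exactly that $u_{t+1}$ ends at
$\varphi(x_{t-1})=x_{t+1}$. Also, $u_t$ is irreducible if and only if
$x_t<\varphi(x_{t-1})=x_{t+1}$. So $[i,j]$ is a left $n$-ambiguity if and only
if $j=x_n$ and $x_{-1}<x_0<\dots<x_{n+1}$. The last two of these inequalities
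imply the others, because $x_{t-1}=x_t$ gives $x_{t+1}=x_{t+2}$.
\end{proof}

\begin{lemma}
\label{lemma:symmetry}
A path is a left $n$-ambiguity if and only if it is a right $n$-ambiguity.
\end{lemma}

\begin{proof}
For a path $p$, let $\nu(p)$ be the largest number of non-overlapping
occurrences of elements of $S$ in $p$. Choosing each occurrence so that it
ends as early as possible, we see that
\[
\nu([i,j])\ge m\iff\varphi^m(i)\le j.
\]
We may assume that $n\ge1$ and that the given path is $w=\alpha c\alpha'$,
with $\alpha$ and $\alpha'$ arrows. By Lemma \ref{lemma:positions}, $w$ is a
left $n$-ambiguity if and only if
\[
x_{n-1}(0)\le\ell-1,\qquad x_n(0)\le\ell,\qquad
x_n(0)>\ell-1,\qquad x_{n+1}(0)>\ell.
\]
In terms of $\nu$, these four inequalities read
\begin{align*}
\nu(c)&\ge m-1, & \nu(w)&\ge m, & \nu(\alpha c)&<m, & \nu(c\alpha')&<m
 &&\text{if } n=2m-1,\\
\nu(\alpha c)&\ge m, & \nu(c\alpha')&\ge m, & \nu(c)&<m, & \nu(w)&<m+1
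 &&\text{if } n=2m.
\end{align*}
Reversing all paths preserves $\nu$ and exchanges the roles of $\alpha c$ and
$c\alpha'$. It therefore leaves each of the two lists unchanged, while it
exchanges left and right ambiguities.
\end{proof}

We write $\A_n$ for the set of $n$-ambiguities.

\section{The resolution}
\label{s:Resolution}

For $n\ge-1$ let $P_n=A\otimes k\A_n\otimes A$. These are projective
$A$-bimodules, and $P_{-1}=A\otimes A$. Put also $P_{-2}=A$. Bardzell's
formulas define bimodule maps $\delta_n:P_n\to P_{n-1}$ as follows. The map
$\delta_{-1}$ is multiplication. For $n\ge0$ and
$q=u_0\cdots u_n=v_n\cdots v_0\in\A_n$,
\begin{equation}
\label{eq:delta}
\delta_n(1\otimes q\otimes1)=
\begin{dcases*}
v_n\otimes v_{n-1}\cdots v_0\otimes1-1\otimes u_0\cdots u_{n-1}\otimes u_n
 & if $n$ is even,\\
\sum_{apa'=q,\ p\in\A_{n-1}}a\otimes p\otimes a' & if $n$ is odd.
\end{dcases*}
\end{equation}
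For $n=0$ the empty products stand for the endpoints of the arrow $q$. Clearly
$\delta_{-1}\delta_0=0$, but in general the maps $\delta_n$ do not form a
complex.

For $n\ge-1$, a \emph{cell} of degree $n$ is an element $b\otimes p\otimes c$
with $b,c\in\B$, $p\in\A_n$ and $bpc\ne0$ in $kQ$. Its \emph{path} is $bpc$.
The cells of degree $-2$ are the elements $b\in\B$, and the path of $b$ is
$b$. The cells of degree $n$ form a basis of $P_n$. For a path $w$ and for
$R=k$ or $R=\ZZ$, let $L^R_n(w)\subseteq P_n$ be the $R$-span of
\[
\{\lambda e:\ \lambda\in k^\times,\ e\text{ a cell of degree $n$ whose path
$w'$ satisfies }\lambda w'\prec w\}.
\]
For $n\geq-1$ this is the module
$\langle\overline{\mathcal L}{}^\prec_n(w)\rangle_R$ of \cite{CS}. The next two
statements are Theorems 4.1 and 4.2 of that article.

\begin{theorem}
\label{thm:exact}
Let $N\ge0$, $d_{-1}=\delta_{-1}$ and $d_0=\delta_0$. Suppose that for
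$1\le n\le N$ we are given bimodule maps $d_n:P_n\to P_{n-1}$ such that
\begin{enumerate}
\item $d_{n-1}d_n=0$,
\item $(d_n-\delta_n)(1\otimes q\otimes1)\in L^k_{n-1}(q)$ for all $q\in\A_n$.
\end{enumerate}
Then the sequence
\[
P_N\xrightarrow{d_N}\cdots\xrightarrow{d_1}P_0\xrightarrow{d_0}P_{-1}
\xrightarrow{d_{-1}}A\longrightarrow0
\]
is exact.
\end{theorem}

\begin{theorem}
\label{thm:exist}
There are bimodule maps $d_n:P_n\to P_{n-1}$ for $n\ge-1$, with
$d_{-1}=\delta_{-1}$ and $d_0=\delta_0$, such that for all $n\geq 0$
\begin{enumerate}
\item $d_{n-1}d_n=0$,
\item $(d_n-\delta_n)(1\otimes q\otimes1)\in L^\ZZ_{n-1}(q)$ for all
$q\in\A_n$.
\end{enumerate}
\end{theorem}

Together they show that $(P_n,d_n)_{n\ge-1}$ is a projective bimodule
resolution of $A$.

\section{Proofs of the theorems}
\label{s:Proofs}

Fix $R=k$ or $R=\ZZ$, and write $L(w)$ for $L^R_n(w)$ in any degree. Call a
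bimodule map $d_n:P_n\to P_{n-1}$ \emph{admissible} if
$(d_n-\delta_n)(1\otimes q\otimes1)\in L(q)$ for all $q\in\A_n$. In particular
$\delta_n$ is admissible.

We define a $k$-linear map $\partial:P_n\to P_{n-1}$ on cells. For $n\geq0$,
formula \eqref{eq:delta} writes $\delta_n(b\otimes q\otimes c)$ as a signed
sum of elements $ba\otimes p\otimes a'c$. To obtain
$\partial(b\otimes q\otimes c)$, discard those in which $ba$ or $a'c$ is
reducible. Similarly, in degree $-1$, $\partial(b\otimes c)$ is $bc$ if this
path is irreducible and $0$ otherwise. Thus $\partial e$ is a signed sum of
cells with the same path as $e$. The first lemma says that $\partial$ is the
leading part of every admissible map.

\begin{lemma}
\label{lemma:leading}
If $d_n$ is admissible, then $d_ne-\partial e\in L(w)$ for every cell $e$ of
degree $n$ with path $w$. Moreover, $d_n(L(w))\subseteq L(w)$ for every path
$w$.
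\end{lemma}

\begin{proof}
By \eqref{eq:compatible} and transitivity,
\begin{equation}
\label{eq:nested}
\lambda w'\prec w\quad\Longrightarrow\quad\lambda L(w')\subseteq L(w).
\end{equation}
Every term of $\beta(a)$ is $\preceq a$, and strictly so if the path $a$ is
reducible. Hence, by \eqref{eq:compatible}, for paths $a,a'$ and an ambiguity
$p$ with $apa'\neq0$ in $kQ$, the element
$a\otimes p\otimes a'=\beta(a)\otimes p\otimes\beta(a')$ is a cell if $a$ and
$a'$ are irreducible, and lies in $L(apa')$ otherwise. In the same way, a
reducible path $a$, viewed in $P_{-2}$, lies in $L(a)$. This has two
consequences for $e=b\otimes q\otimes c$. First,
$\delta_ne-\partial e\in L(w)$. Second, by \eqref{eq:compatible} and
\eqref{eq:nested}, $bL(q)c\subseteq L(w)$, so that $(d_n-\delta_n)e\in L(w)$.
This proves the first claim.

If $\lambda e$ is a generator of $L(w)$ and $e$ has path $w'$, then
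$d_n(\lambda e)\in\lambda\,\partial e+\lambda L(w')$, which is contained in
$L(w)$ by \eqref{eq:nested}.
\end{proof}

\begin{lemma}
\label{lemma:square}
If $n\ge0$ and $q\in\A_{n+1}$, then $\partial\partial(1\otimes q\otimes1)=0$.
\end{lemma}

\begin{proof}
Use the notation of Section \ref{s:Ambiguities} with $w=q$, so that
$\ell=x_{n+1}(0)$. Let $e=[0,i]\otimes[i,j]\otimes[j,\ell]$ be a cell of
degree $n-1$, so that $j=x_{n-1}(i)$. We show that its coefficient is zero.
Divisors of irreducible paths are irreducible, so no contribution to $e$ is
discarded at the intermediate step. Since $[0,i]$ is irreducible we have
$i+1\le\varphi(0)$, and therefore
\begin{equation}
\label{eq:key}
x_{2m}(i)\le x_{2m+1}(0)\qquad\text{for all }m\ge0.
\end{equation}

Suppose that $n$ is odd. Then \eqref{eq:key} gives $j\le x_n(0)$, so $[i,j]$
lies inside the left divisor $u_0\cdots u_n$ of $q$. By symmetry it also lies
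inside the right divisor $v_n\cdots v_0$. Each of the two terms of
$\partial(1\otimes q\otimes1)$ thus contributes $e$ once, and the signs are
opposite.

Suppose that $n$ is even. The cell $e$ appears with sign $-$ once for each
$n$-ambiguity in $q$ whose part $u_0\cdots u_{n-1}$ is $[i,j]$, and with sign
$+$ once for each whose part $v_{n-1}\cdots v_0$ is $[i,j]$. We have
\[
x_{n-1}(i)<x_n(i)\le\ell<\varphi(j)=x_{n+1}(i),
\]
where the first inequality holds because $[i,j]\in\A_{n-1}$, the second is
\eqref{eq:key}, and the third holds because $[j,\ell]$ is irreducible. By
Lemma \ref{lemma:positions} there is exactly one ambiguity of the first kind,
namely $[i,x_n(i)]$. By symmetry there is exactly one of the second kind.
\end{proof}

The \emph{weight} of a cell $b\otimes p\otimes c$ is the pair $(bpc,|b|)$, and
that of a cell $b$ of degree $-2$ is $(b,|b|)$. We declare $(w',i')$ to be
\emph{smaller} than $(w,i)$ if $w'<w$, or if $w'=w$ and $i'>i$. Since the
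second coordinate is bounded by the length of the first, Lemma \ref{lemma:dcc}
shows that this order is well founded.

\begin{lemma}
\label{lemma:pairs}
Every weight that occurs is the weight of exactly two cells $e^+$ and $e^-$,
of consecutive degrees $n$ and $n-1$. Modulo cells of smaller weight,
admissible maps satisfy
\[
d(e^+)\equiv(-1)^{n+1}e^-,\qquad d(e^-)\equiv0,
\]
where the second congruence is void if $n=-1$.
\end{lemma}

\begin{proof}
Let the weight be $(w,i)$, with $|w|=\ell$, so that $b=[0,i]$ is irreducible.
If $i=\ell$, the cells are $e^+=w\otimes1\in P_{-1}$ and $e^-=w\in P_{-2}$,
and the claim is clear.

If $i<\ell$, let $n\ge0$ be the index with $x_n(i)\le\ell<x_{n+1}(i)$. A cell
of this weight and of degree $m$ can only be
$b\otimes[i,x_m]\otimes[x_m,\ell]$. Its last factor is defined and irreducible
exactly when $x_m\le\ell<x_{m+2}$, that is, when $m=n$ or $m=n-1$. If
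$[i,x_n]$ is an $n$-ambiguity, then $[i,x_{n-1}]$ is an $(n-1)$-ambiguity.
Conversely, if $[i,x_{n-1}]$ is an $(n-1)$-ambiguity, then $x_{n-1}<x_n$, so
$[i,x_n]$ is an $n$-ambiguity by Lemma \ref{lemma:positions}. There are thus
exactly two cells, of the form
\[
e^+=b\otimes u_0\cdots u_n\otimes c,\qquad
e^-=b\otimes u_0\cdots u_{n-1}\otimes u_nc.
\]

The cells occurring in elements of $L(w)$ have smaller weight, so by Lemma
\ref{lemma:leading} we may replace $d$ by $\partial$. This map preserves the
path and never decreases the second coordinate of the weight. There is no cell
of weight $(w,i)$ in degree $n-2$, so $\partial e^-\equiv0$. In
\eqref{eq:delta} the only term with trivial left factor is
$(-1)^{n+1}1\otimes u_0\cdots u_{n-1}\otimes u_n$, by Lemma
\ref{lemma:positions}. So $\partial e^+\equiv(-1)^{n+1}e^-$.
\end{proof}

\begin{proposition}
\label{prop:lift}
Let $n\ge-1$, and let $d_n$ and $d_{n+1}$ be admissible with $d_nd_{n+1}=0$.
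Every $z\in\ker d_n$ equals $d_{n+1}y$ for some $y\in P_{n+1}$. If
$z\in L(w)$, then $y$ can be chosen in $L(w)$.
\end{proposition}

\begin{proof}
Define a $k$-linear map $h$ of degree $+1$ by $h(e^-)=(-1)^{\deg e^-}e^+$ and
$h(e^+)=0$. It preserves weights, and it preserves each $L(w)$. By Lemma
\ref{lemma:pairs}, the endomorphism
\[
T=\id-d_{n+1}h-hd_n
\]
of $P_n$ sends every cell to a combination of cells of smaller weight. By
well-founded induction, every cell, and hence every element, is killed by a
power of $T$. On $\ker d_n$ the map $T$ equals $\id-d_{n+1}h$, so it preserves
$\ker d_n$. The finite sum $y=\sum_{t\ge0}hT^tz$ therefore satisfies
\[
d_{n+1}y=\sum_{t\ge0}(T^tz-T^{t+1}z)=z.
\]
The last claim follows from Lemma \ref{lemma:leading}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The map $d_{-1}$ is surjective. Apply Proposition \ref{prop:lift} with $R=k$
for $-1\le n\le N-1$.
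\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Take $R=\ZZ$, $d_{-1}=\delta_{-1}$ and $d_0=\delta_0$. Suppose that $n\ge0$
and that admissible maps $d_{-1},\dots,d_n$ forming a complex have been
defined. Let $q\in\A_{n+1}$, $e=1\otimes q\otimes1$ and $z=d_n\partial e$.
Then $d_{n-1}z=0$. By Lemma \ref{lemma:leading},
$z-\partial\partial e\in L(q)$, so $z\in L(q)$ by Lemma \ref{lemma:square}.
Proposition \ref{prop:lift} gives $y\in L(q)$ with $d_ny=z$. Put
\[
d_{n+1}(e)=\partial e-y.
\]
The paths of all the cells on the right are parallel to $q$, so this defines a
bimodule map. It satisfies $d_nd_{n+1}=0$. It is admissible because both $y$
and $\partial e-\delta_{n+1}e$ lie in $L(q)$.
\end{proof}

\section{An example}
\label{s:Example}

The proof gives the recursion
\[
d_{n+1}(e)=\partial e-\sum_{t\ge0}h(\id-d_nh)^t\,d_n\partial e,
\qquad e=1\otimes q\otimes1,\quad q\in\A_{n+1}.
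\]
It has the same shape as the one in \cite{BW}, but $h$ sends each cell to zero
or to a single cell, up to sign.

Take $k\langle X,Y\rangle$ with the reductions $X^2\mapsto0$, $Y^2\mapsto0$
and $YX\mapsto\xi XY$. The first step gives
\begin{align*}
d_1(1\otimes Y^2\otimes1)&=1\otimes Y\otimes Y+Y\otimes Y\otimes1,\\
d_1(1\otimes YX\otimes1)&=1\otimes Y\otimes X+Y\otimes X\otimes1
 -\xi\otimes X\otimes Y-\xi X\otimes Y\otimes1.
\end{align*}
For $q=Y^2X$ we have $\partial e=Y\otimes YX\otimes1-1\otimes Y^2\otimes X$,
and
\begin{align*}
z=d_1\partial e&=-\xi\otimes Y\otimes XY-\xi Y\otimes X\otimes Y
 -\xi^2XY\otimes Y\otimes1, & hz&=-\xi\otimes YX\otimes Y,\\
Tz&=-\xi^2X\otimes Y\otimes Y-\xi^2XY\otimes Y\otimes1,
 & hTz&=-\xi^2X\otimes Y^2\otimes1.
\end{align*}
Since $T^2z=0$, we obtain
\[
d_2(1\otimes Y^2X\otimes1)=Y\otimes YX\otimes1-1\otimes Y^2\otimes X
+\xi\otimes YX\otimes Y+\xi^2X\otimes Y^2\otimes1,
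\]
in agreement with \cite[Section 7.1]{CS}.

\section{Final remarks}
\label{s:Final}

\begin{remark}
If $f_s=0$ for all $s\in S$, then every $L(w)$ is zero. Theorem
\ref{thm:exist} then forces $d_n=\delta_n$, and Theorem \ref{thm:exact} says
that this complex is exact. So the argument includes a complete proof that
Bardzell's complex resolves a monomial algebra.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:exact} uses only the congruences of Lemma
\ref{lemma:pairs}, and not Lemma \ref{lemma:square}. Its hypothesis (2) can
therefore be weakened: it is enough that, for each $q=u_0\cdots u_n\in\A_n$,
\[
d_n(1\otimes q\otimes1)\equiv(-1)^{n+1}\,1\otimes u_0\cdots u_{n-1}\otimes u_n
\]
modulo cells of weight smaller than $(q,0)$. Indeed, by the proof of Lemma
\ref{lemma:leading}, multiplying such a cell by $b$ on the left and by $c$ on
the right gives a combination of cells of weight smaller than $(bqc,|b|)$.
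\end{remark}

\end{document}
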